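\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\KK{\mathbb{K}}
\newcommand\RR{\mathbb{R}}
\newcommand\fa{{\mathfrak{a}}}
\newcommand\sE{{\mathscr{E}}}
\newcommand\sO{{\mathscr{O}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A Trace Proof of the {\L}ojasiewicz Gradient Inequality]{Weierstrass Division and a Trace Proof of the {\L}ojasiewicz Gradient Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the {\L}ojasiewicz gradient inequality, with exponent $\theta\in[1/2,1)$, for an arbitrary real or complex analytic function on Euclidean space. We show that the reciprocal of a nonzero analytic germ $f$ is a polynomial, with analytic coefficients, in the logarithmic derivatives $\partial_if/f$. If that polynomial has degree at most $N$, then the inequality holds with $\theta=1-1/N$. The proof uses only Weierstrass division and the identity $\tr(XY)=\tr(YX)$ for matrices. It requires no resolution of singularities, normalized blowing up, curve selection, or theory of semianalytic sets.
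\end{abstract}

\subjclass[2020]{Primary 32B05; secondary 13N05, 26E05, 32S05}
\keywords{Analytic functions, {\L}ojasiewicz gradient inequality, logarithmic derivatives, traces, Weierstrass division}

\maketitle

\section{Introduction}
\label{sec:Introduction}
The purpose of this article is to prove the {\L}ojasiewicz gradient inequality (Theorem \ref{mainthm:Gradient_inequality}) for every real or complex analytic function on Euclidean space, using only division of power series and linear algebra.

{\L}ojasiewicz \cite{Lojasiewicz_1963, Lojasiewicz_1965} obtained the inequality from his theory of semianalytic sets, and Simon's infinite-dimensional extension \cite{Simon_1983} made it a standard tool in geometric analysis. Later proofs are shorter, but they too rest on substantial structure theories. Bierstone and Milman \cite{Bierstone_Milman_1988}, Kurdyka and Parusi\'nski \cite{Kurdyka_Parusinski_1994}, and {\L}ojasiewicz and Zurro \cite{Lojasiewicz_Zurro_1999} use subanalytic sets, and Kurdyka \cite{Kurdyka_1998} uses o-minimal structures. Bierstone and Milman \cite[Section 2]{Bierstone_Milman_1997} and Feehan \cite{Feehan_2019} reduce to normal crossings by resolution of singularities. For at most three variables, Yoshizawa \cite[Appendix A]{Yoshizawa_2026} presents an argument based on Weierstrass preparation, resultants, and Puiseux series.

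The most economical general proof known to us, and the closest to ours, is that of Lejeune-Jalabert and Teissier \cite[Compl\'ement 1]{Lejeune-Jalabert_Teissier_2008}. They complexify the function and translate the inequality into a statement about its asymptotic order with respect to its Jacobian ideal. Their argument is brief once one has the theory developed earlier in their article, which depends on the normalized blowing up of a coherent ideal and hence on normalization of complex analytic spaces.

We also deduce the inequality from an algebraic statement (Theorem \ref{mainthm:Reciprocal}), but we prove that statement directly. The guiding observation is that, in one variable, the residue of $df/f$ counts the zeros of $f$, so that $df/f$ can be regular only if $f$ is invertible. In several variables, we adjoin the coefficients of $df/f$ to the ring of analytic germs and show that $f$ has become invertible. Weierstrass division reduces this to a question about a finite-dimensional vector space, where a trace plays the role of the residue.

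We include the classical short proof of Weierstrass division, so the argument is complete starting from the elementary properties of convergent power series. In particular, we do not use the Nullstellensatz, valuations, or even the fact that the ring of analytic germs is Noetherian. The real and complex cases are treated together.

\subsection{Main results}
\label{subsec:Main_results}
Throughout, $\KK$ denotes $\RR$ or $\CC$. The following result is \cite[Theorem 1]{Feehan_2019}, in the same notation.

\begin{mainthm}[Gradient inequality for a real or complex analytic function]
\label{mainthm:Gradient_inequality}
(Due to {\L}ojasiewicz \cite{Lojasiewicz_1965}.)
Suppose that $\sE:U\to\KK$ is analytic on an open set $U\subset\KK^d$, where $d\geq1$, and that $\sE'(x_\infty)=0$ at a point $x_\infty\in U$. Then there exist $C_0\in(0,\infty)$, $\sigma_0\in(0,1]$, and $\theta\in[1/2,1)$ such that the open ball $B_{\sigma_0}(x_\infty)$ lies in $U$ and
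\begin{equation}
\label{eq:Gradient_inequality}
\|\sE'(x)\|_{\KK^{d*}}\geq C_0|\sE(x)-\sE(x_\infty)|^\theta,
\quad\text{for all } x\in B_{\sigma_0}(x_\infty).
\end{equation}
\end{mainthm}

Let $\sO_k:=\KK\{x_1,\ldots,x_k\}$ be the ring of power series that converge near the origin, so that $\KK=\sO_0\subset\sO_1\subset\cdots\subset\sO_d$, and write $\partial_i:=\partial/\partial x_i$. The ring $\sO_d$ is an integral domain, and we form fractions in its field of fractions. Theorem \ref{mainthm:Gradient_inequality} follows in a few lines from

\begin{mainthm}[The reciprocal of an analytic germ is a polynomial in its logarithmic derivatives]
\label{mainthm:Reciprocal}
(Compare Lejeune-Jalabert and Teissier \cite[Compl\'ement 1]{Lejeune-Jalabert_Teissier_2008}.)
If $f\in\sO_d$ is nonzero, then
\begin{equation}
\label{eq:Reciprocal}
\frac1f\in\sO_d\left[\frac{\partial_1f}{f},\ldots,\frac{\partial_df}{f}\right].
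\end{equation}
\end{mainthm}

\begin{rmk}[Sources of the ingredients]
\label{rmk:Sources}
For $\KK=\CC$, Theorems \ref{mainthm:Gradient_inequality} and \ref{mainthm:Reciprocal} are equivalent by the theory in \cite{Lejeune-Jalabert_Teissier_2008}, so it is the proof of Theorem \ref{mainthm:Reciprocal}, and not its statement, that we offer as new. That proof combines two lemmas, each with antecedents. Lemma \ref{lem:Elimination} is a variant of the usual Noether normalization argument for analytic algebras \cite{Grauert_Remmert_1971}, in which we divide by $g^2$ instead of $g$. Lemma \ref{lem:Trace} is a form of a lemma of Zhang and Zuo \cite[Lemma 3.7]{Zhang_Zuo_2026}, who use the same trace computation to settle a conjecture on Euler conductors. The description of residues by traces is older; see Tate \cite{Tate_1968} and Lipman \cite{Lipman_1987}. Our contribution is the reduction of the gradient inequality to this piece of linear algebra by means of the ring in \eqref{eq:Reciprocal}.
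\end{rmk}

\subsection{Outline}
\label{subsec:Outline}
In Section \ref{sec:Weierstrass}, we use Weierstrass division to replace power series by polynomials modulo the square of an ideal. Section \ref{sec:Trace} contains the trace computation. We prove Theorems \ref{mainthm:Reciprocal} and \ref{mainthm:Gradient_inequality} in Section \ref{sec:Application}. Appendix \ref{sec:Examples}, which is not needed for the proofs, makes \eqref{eq:Reciprocal} explicit for normal crossings and for the cusp curve.

\section{Weierstrass division and reduction to polynomials}
\label{sec:Weierstrass}
In this section, we recall the one fact about analytic functions that we need and then iterate it. Only the existence part of the division theorem is required, and we reproduce its standard proof.

\begin{thm}[Weierstrass division]
\label{thm:Weierstrass}
(See Grauert and Remmert \cite[Kapitel I]{Grauert_Remmert_1971}.)
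If $k\geq1$ and $h\in\sO_k$ does not vanish identically on the $x_k$-axis, then $\sO_k=\sO_{k-1}[x_k]+h\sO_k$.
\end{thm}

\begin{proof}
Write $z=(x_1,\ldots,x_{k-1})$ and $t=x_k$. After dividing $h$ by a unit of $\KK\{t\}$, we have $h=t^m-w$ with $w(0,t)=0$. For $a=\sum a_{\alpha j}z^\alpha t^j$, put $\|a\|:=\sum|a_{\alpha j}|\delta^{|\alpha|}\rho^j$. Given $g\in\sO_k$, choose first $\rho>0$ and then $\delta>0$ so small that $\|g\|<\infty$ and $\|w\|\leq\rho^m/2$. The series of finite norm form a Banach algebra contained in $\sO_k$. Split each of them as $a=a_-+t^ma_+$, where $a_-\in\sO_{k-1}[t]$ has degree less than $m$. Then $\|wa_+\|\leq\|a\|/2$, so the operator $a\mapsto a-wa_+$ is invertible. Hence $g=a-wa_+=a_-+ha_+$ for some $a$.
\end{proof}

\begin{lem}[Reduction to polynomials modulo the square of an ideal]
\label{lem:Elimination}
Let $\fa\subsetneq\sO_d$ be an ideal. After a linear change of coordinates, there is an integer $k\in\{0,\ldots,d\}$ such that $\fa\cap\sO_k=0$ and
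\begin{equation}
\label{eq:Elimination}
\sO_d=\sO_k[x_{k+1},\ldots,x_d]+\fa^2.
\end{equation}
\end{lem}

\begin{proof}
Equation \eqref{eq:Elimination} holds for $k=d$. Take the least $k$ for which it holds in some system of linear coordinates, and suppose that $0\neq g\in\fa\cap\sO_k$. Since $\fa$ contains no nonzero constant, $k\geq1$. A linear change of $x_1,\ldots,x_k$ does not affect \eqref{eq:Elimination}, and after such a change $g$ does not vanish identically on the $x_k$-axis. Theorem \ref{thm:Weierstrass} with $h=g^2$ gives $\sO_k\subset\sO_{k-1}[x_k]+\fa^2$. Thus \eqref{eq:Elimination} holds for $k-1$, contrary to the choice of $k$.
\end{proof}

\section{A trace criterion for invertibility}
\label{sec:Trace}
We next prove an algebraic version of the principle that $f$ has no zeros when $df$ is divisible by $f$.

\begin{lem}[Trace criterion]
\label{lem:Trace}
(Compare Zhang and Zuo \cite[Lemma 3.7]{Zhang_Zuo_2026}.)
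Let $S$ be an integral domain containing a field $L$ of characteristic zero, and let $f\in S$ be a nonzero element with $\dim_LS/fS<\infty$. Suppose that a polynomial $p\in L[Y_1,\ldots,Y_m]$ and a tuple $y\in S^m$ satisfy
\begin{equation}
\label{eq:Trace_hypotheses}
f-p(y)\in f^2S\quad\text{and}\quad\frac{\partial p}{\partial Y_i}(y)\in fS,
\quad\text{for } i=1,\ldots,m.
\end{equation}
Then $f$ is invertible in $S$.
\end{lem}

\begin{proof}
Suppose not, and let $e_1,\ldots,e_n\in S$ represent an $L$-basis of $S/fS$, where $n\geq1$. As $S$ is a domain, multiplication by $f$ maps $S/fS$ isomorphically onto $fS/f^2S$. Hence $e_1,\ldots,e_n,fe_1,\ldots,fe_n$ represent a basis of $S/f^2S$. In this basis, multiplication by $a\in S$ has a matrix
\[
\begin{pmatrix}P(a)&0\\Q(a)&P(a)\end{pmatrix},
\]
whose $n\times n$ blocks depend $L$-linearly on $a$. By construction, $P$ vanishes on $fS$, while $Q$ vanishes on $L$ and on $f^2S$, and $Q(f)$ is the identity matrix. Multiplying two such matrices gives
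\[
P(ab)=P(a)P(b)\quad\text{and}\quad Q(ab)=Q(a)P(b)+P(a)Q(b).
\]
Since the trace is cyclic and $S$ is commutative, for $a_1,\ldots,a_\ell\in S$ we obtain
\begin{align*}
\tr Q(a_1\cdots a_\ell)
&=\sum_{j=1}^{\ell}\tr\bigl(P(a_1\cdots a_{j-1})\,Q(a_j)\,P(a_{j+1}\cdots a_\ell)\bigr)
\\
&=\sum_{j=1}^{\ell}\tr\Bigl(P\Bigl(\prod_{i\neq j}a_i\Bigr)Q(a_j)\Bigr).
\end{align*}
Applying this to each monomial of $p$ yields the chain rule
\[
\tr Q(p(y))=\sum_{i=1}^{m}\tr\Bigl(P\Bigl(\frac{\partial p}{\partial Y_i}(y)\Bigr)Q(y_i)\Bigr).
\]
By \eqref{eq:Trace_hypotheses}, the left-hand side is $\tr Q(f)=n$ and the right-hand side is zero. This is impossible in characteristic zero.
\end{proof}

\section{Logarithmic derivatives and application to the gradient inequality}
\label{sec:Application}
We now combine the two lemmas to prove the main results.

\begin{proof}[Proof of Theorem \ref{mainthm:Reciprocal}]
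Put $\xi_i:=\partial_if/f$ and $R:=\sO_d[\xi_1,\ldots,\xi_d]$. The ring $R$ does not depend on the choice of linear coordinates. Suppose that $1\notin fR$. Then $\fa:=\sO_d\cap fR$ is a proper ideal of $\sO_d$, and we choose coordinates and $k$ as in Lemma \ref{lem:Elimination}.

\smallskip
\emph{Step 1 (Replacing $f$ by a polynomial).}
By \eqref{eq:Elimination}, there is a polynomial $p\in\sO_k[x_{k+1},\ldots,x_d]$ with $f-p\in\fa^2$. The Leibniz rule gives $\partial_i(f-p)\in\fa$. Since $\fa\subset fR$ and $\partial_if=f\xi_i\in fR$, we have
\begin{equation}
\label{eq:Polynomial_model}
f-p\in f^2R\quad\text{and}\quad\partial_ip\in fR,\quad\text{for } i=k+1,\ldots,d.
\end{equation}

\smallskip
\emph{Step 2 (Choosing the field of scalars).}
Let $G:=\{x_{k+1},\ldots,x_d,\xi_1,\ldots,\xi_d\}$. Among the finitely many rings obtained by adjoining a subset of $G$ to $\sO_k$, choose one, $A$, that is maximal subject to
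\begin{equation}
\label{eq:Scalars}
A\cap fR=0.
\end{equation}
This is possible because $\sO_k\cap fR=\sO_k\cap\fa=0$. Let $L$ be the field of fractions of $A$ and put
\[
S:=\{r/a: r\in R,\ 0\neq a\in A\}.
\]
This is an integral domain containing both $L$ and $R$.

For each $g\in G$, there is a nonzero polynomial $q\in A[T]$ with $q(g)\in fR$. Indeed, if $g\in A$ we take $q=T-g$, and otherwise $A[g]\cap fR\neq0$ by maximality. Thus the images in $S/fS$ of the elements of $G$ are algebraic over $L$. They generate $S/fS$ as an $L$-algebra, because \eqref{eq:Elimination} gives $R=\sO_k[G]+fR$. Therefore $\dim_LS/fS<\infty$.

\smallskip
\emph{Step 3 (Applying the trace criterion).}
The coefficients of $p$ lie in $\sO_k\subset L$, so by \eqref{eq:Polynomial_model} we can apply Lemma \ref{lem:Trace} with $y=(x_{k+1},\ldots,x_d)$. It gives $1=fr/a$ for some $r\in R$ and nonzero $a\in A$. But then $a=fr\in A\cap fR$, contradicting \eqref{eq:Scalars}.
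\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm:Gradient_inequality}]
Put $f(x):=\sE(x_\infty+x)-\sE(x_\infty)$. If $f$ vanishes near the origin, then \eqref{eq:Gradient_inequality} holds on a small ball with $C_0=1$ and $\theta=1/2$. Otherwise, Theorem \ref{mainthm:Reciprocal} provides an integer $N$ and germs $a_\alpha\in\sO_d$ such that
\begin{equation}
\label{eq:Polynomial_identity}
\frac1f=\sum_{|\alpha|\leq N}a_\alpha\prod_{i=1}^{d}\left(\frac{\partial_if}{f}\right)^{\alpha_i}.
\end{equation}
By allowing zero coefficients, we may assume that $N\geq2$. Multiplied by $f^N$, this is an identity of convergent power series. Since $f(0)=0$, we can choose $M>0$ and $\sigma_0\in(0,1]$, with $B_{\sigma_0}(x_\infty)\subset U$, such that on $B_{\sigma_0}(0)$ that identity holds, $\sum_\alpha|a_\alpha|\leq M$, and $M|f|<1$.

Let $x\in B_{\sigma_0}(0)$. If $f(x)\neq0$, then \eqref{eq:Polynomial_identity} gives
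\[
M<\frac{1}{|f(x)|}\leq M\max\left\{1,\frac{\|f'(x)\|_{\KK^{d*}}}{|f(x)|}\right\}^N.
\]
The maximum must therefore be its second entry, and so
\[
\|f'(x)\|_{\KK^{d*}}\geq M^{-1/N}|f(x)|^{1-1/N}.
\]
This also holds when $f(x)=0$. We have proved \eqref{eq:Gradient_inequality} with $C_0=M^{-1/N}$ and $\theta=1-1/N\in[1/2,1)$.
\end{proof}

\begin{rmk}[Exponents below one half do not occur]
\label{rmk:Lower_bound}
Suppose that $\sE$ is not constant near the critical point $x_\infty$, so that $f$ vanishes to some finite order $\mu\geq2$. Choose $v\in\KK^d$ at which the homogeneous part of $f$ of degree $\mu$ is nonzero. As $t\to0$, the quantity $|f(tv)|$ is comparable to $|t|^\mu$, while $\|f'(tv)\|_{\KK^{d*}}=O(|t|^{\mu-1})$. Hence every exponent for which \eqref{eq:Gradient_inequality} holds satisfies $\theta\geq1-1/\mu\geq1/2$.
\end{rmk}

\appendix

\section{Explicit identities for normal crossings and the cusp curve}
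\label{sec:Examples}
Our proof gives no general bound for $N$, but in examples one can write down \eqref{eq:Polynomial_identity} and read off an exponent. We continue to write $\xi_i=\partial_if/f$.

First let $f=f_0\,x_1^{n_1}\cdots x_c^{n_c}$, where $f_0(0)\neq0$ and each $n_i\geq1$. For $i\leq c$ we have $\xi_i=n_i/x_i+\partial_if_0/f_0$, and so
\[
\frac1f=\frac{1}{f_0}\prod_{i=1}^{c}\left(\frac{\xi_i-\partial_if_0/f_0}{n_i}\right)^{n_i}.
\]
This polynomial has degree $N=n_1+\cdots+n_c$. Its coefficients are bounded near the origin even if $f_0$ is only $C^1$, and boundedness is all that the estimate in Section \ref{sec:Application} uses. We thus recover the exponent $1-1/N$ of \cite[Theorem 3]{Feehan_2019}.

Next let $f=x_1^2-x_2^3$. Dividing the identity $f^2=2x_1^2f-x_1^4+x_2^6$ by $f^3$ gives
\[
\frac1f=\frac12\,\xi_1^2-\frac{x_1}{8}\,\xi_1^3-\frac{1}{27}\,\xi_2^3.
\]
Here $N=3$ and $\theta=2/3$. Restriction to the $x_2$-axis shows that this exponent is optimal. For a treatment of the same example by three successive blow-ups, see \cite[Appendix A]{Feehan_2019}.

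\begin{thebibliography}{99}

\bibitem{Bierstone_Milman_1988}
E.~Bierstone and P.~D. Milman, \emph{Semianalytic and subanalytic sets}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{67} (1988), 5--42.

\bibitem{Bierstone_Milman_1997}
E.~Bierstone and P.~D. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem{Feehan_2019}
P.~M.~N. Feehan, \emph{Resolution of singularities and geometric proofs of the {\L}ojasiewicz inequalities}, Geom. Topol. \textbf{23} (2019), 3273--3313, arXiv:1708.09775.

\bibitem{Grauert_Remmert_1971}
H.~Grauert and R.~Remmert, \emph{Analytische Stellenalgebren}, Grundlehren Math. Wiss., vol. 176, Springer, Berlin, 1971.

\bibitem{Kurdyka_1998}
K.~Kurdyka, \emph{On gradients of functions definable in o-minimal structures}, Ann. Inst. Fourier (Grenoble) \textbf{48} (1998), 769--783.

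\bibitem{Kurdyka_Parusinski_1994}
K.~Kurdyka and A.~Parusi\'nski, \emph{$w_f$-stratification of subanalytic functions and the {\L}ojasiewicz inequality}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{318} (1994), 129--133.

\bibitem{Lejeune-Jalabert_Teissier_2008}
M.~Lejeune-Jalabert and B.~Teissier, \emph{Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e}, with an appendix by J.-J. Risler, Ann. Fac. Sci. Toulouse Math. (6) \textbf{17} (2008), 781--859, arXiv:0803.2369.

\bibitem{Lipman_1987}
J.~Lipman, \emph{Residues and traces of differential forms via Hochschild homology}, Contemp. Math., vol. 61, Amer. Math. Soc., Providence, RI, 1987.

\bibitem{Lojasiewicz_1963}
S.~{\L}ojasiewicz, \emph{Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels}, Les \'Equations aux D\'eriv\'ees Partielles (Paris, 1962), \'Editions du CNRS, Paris, 1963, pp.~87--89.

\bibitem{Lojasiewicz_1965}
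S.~{\L}ojasiewicz, \emph{Ensembles semi-analytiques}, lecture notes, Inst. Hautes \'Etudes Sci., Bures-sur-Yvette, 1965.

\bibitem{Lojasiewicz_Zurro_1999}
S.~{\L}ojasiewicz and M.-A. Zurro, \emph{On the gradient inequality}, Bull. Polish Acad. Sci. Math. \textbf{47} (1999), 143--145.

\bibitem{Simon_1983}
L.~Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. (2) \textbf{118} (1983), 525--571.

\bibitem{Tate_1968}
J.~Tate, \emph{Residues of differentials on curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{1} (1968), 149--159.

\bibitem{Yoshizawa_2026}
S.~Yoshizawa, \emph{Information geometry of gradient flows}, preprint, 2026, arXiv:2608.21152.

\bibitem{Zhang_Zuo_2026}
Y.~Zhang and H.~Zuo, \emph{The Hassanzadeh--Nasrollah Nejad--Simis conjecture on Euler conductors}, preprint, 2026, arXiv:2610.09833.

\end{thebibliography}

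\end{document}
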